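\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{paralist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}

\begin{document}

\title{Log-concavity, one flat at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The extremal theory of finite sets begins with a theorem of Sperner \cite{Sperner}:
\begin{quote}
\emph{No family of pairwise incomparable subsets of a finite set is larger than the largest family of subsets of one size.}
\end{quote}
The numbers of subsets of each size first rise and then fall. Rota suggested that both facts persist when subsets are replaced by the points, lines, planes, and higher flats of a configuration.

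Let $\LL$ be a geometric lattice of rank $r$ with $n$ points, that is, the lattice of flats of a simple matroid of rank $r$ on $n$ elements. Denote by $\LL^p$ the set of flats of rank $p$, and by $W_p$ its cardinality. The \emph{width} of $\LL$ is the size of its largest antichain. Rota's two proposals \cite{Rota,Harper-Rota} were the \emph{Sperner property} and \emph{unimodality}:
\begin{quote}
\emph{The width of $\LL$ is the largest of the numbers $W_p$, and these numbers increase up to some rank and decrease from there on.}
\end{quote}
Mason \cite{Mason} strengthened the second proposal to a family of quadratic inequalities, modeled on the binomial coefficients. For $0<p<r$, put
\[
c_p=\frac{p}{p+1}\cdot\frac{n-p}{n-p+1}.
\]
We refer to the strongest of his conjectures as \emph{Mason's inequality}:
\[
W_{p-1}\,W_{p+1}\le c_p\,W_p^2 .
\]

Two substantial parts of this picture are theorems. The first is the top-heavy conjecture of Dowling and Wilson \cite{Dowling-Wilson}, proved for realizable matroids by Huh and Wang \cite{Huh-Wang} and in general by Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW}:
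\begin{quote}
\emph{If $p\le q\le r-p$, then the flats of rank $p$ can be matched with distinct flats of rank $q$ that contain them.}
\end{quote}
The second is Mason's inequality for $p=2$, proved by Dong, Liu, and Mao \cite{DLM}. Both results were obtained from Hodge theory.

In full generality, however, all three conjectures are false. Dilworth and Greene \cite{Dilworth-Greene} found a geometric lattice without the Sperner property, and Canfield \cite{Canfield78} showed that large partition lattices lack it too. Recently Larson \cite{Larson} disproved log-concavity, and Divoux, Larson, Lowen, and Wang \cite{DLLW} constructed matroids for which the sequence $W_p$ has any number of peaks.

We show that Mason's inequality, with his constant, nevertheless holds for every matroid and every $p$ when it is read at a single flat, and also when counting is replaced by entropy.

Give each flat of rank $p-1$ one unit of mass, to be divided among the flats of rank $p$ that contain it. Divide all these units as evenly as possible, in the sense that the sum of the squares of the totals received is minimal. By strict convexity, the total $\alpha(F)$ received by $F\in\LL^p$ is independent of choices. Similarly, let $\beta(F)$ be the total received by $F$ when every flat of rank $p+1$ divides one unit, as evenly as possible, among the flats of rank $p$ that it contains. We call $\alpha$ and $\beta$ the \emph{local ratios} of $\LL$, because their averages are the ratios of consecutive Whitney numbers:
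\[
\frac{1}{W_p}\sum_{F\in\LL^p}\alpha(F)=\frac{W_{p-1}}{W_p},\qquad
\frac{1}{W_p}\sum_{F\in\LL^p}\beta(F)=\frac{W_{p+1}}{W_p}.
\]
Mason's inequality says that the product of the two averages is at most $c_p$.

\begin{theorem}\label{Main}
Let $\LL$ be any geometric lattice of rank $r$, and let $0<p<r$.
\begin{enumerate}[(1)]\itemsep 5pt
\item Every flat $F$ of rank $p$ satisfies
\[
\alpha(F)\,\beta(F)\le c_p.
\]
\item Let $F_0\subsetneq\cdots\subsetneq F_r$ be a uniformly random maximal chain in $\LL$, and let $V_q$ be the exponential of the Shannon entropy of $F_q$. Then
\[
V_{p-1}\,V_{p+1}\le c_p\,V_p^2 .
\]
\end{enumerate}
\end{theorem}

The number $V_q$ is at most $W_q$, with equality exactly when $F_q$ is uniformly distributed. Both parts of Theorem \ref{Main} are equalities for uniform matroids when $p\le r-2$, so the constant is best possible. The proof is elementary.

Theorem \ref{Main} identifies the only obstruction to the conjectures of Rota and Mason on the numbers $W_p$: it is a failure of matching. Two ranks $i<j$ are said to have the \emph{normalized matching property} if there is a random pair of flats $F\subseteq G$ with $F$ uniform on $\LL^i$ and $G$ uniform on $\LL^j$. A chain is \emph{saturated} if it skips no rank between its ends.

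\begin{theorem}\label{Matching}
Let $\LL$ be any geometric lattice of rank $r$.
\begin{enumerate}[(1)]\itemsep 5pt
\item If some two of the ranks $p-1$, $p$, $p+1$ have the normalized matching property, then
\[
W_{p-1}\,W_{p+1}\le c_p\,W_p^2 .
\]
\item The flats $F$ with $\alpha(F)\le 1$ and $\beta(F)<1$ form an antichain, and $\LL$ has a partition into saturated chains that all meet this antichain. Consequently,
\[
\text{width}(\LL)\ \ge\ \sum_{p=0}^{r}\max(W_p-W_{p-1},0),
\]
and the sequence $W_p$ is unimodal whenever $\LL$ has the Sperner property.
\end{enumerate}
Here $W_{-1}=0$, and we set $\alpha=0$ at the bottom of $\LL$ and $\beta=0$ at the top.
\end{theorem}

It is then natural to ask how badly the Sperner property can fail. Let $\sigma(r)$ be the supremum of $\text{width}(\LL)/\max_p W_p$ over all geometric lattices of rank $r$. For partition lattices, Canfield and Harper \cite{Canfield-Harper,Canfield98} proved that this ratio is $r^{\gamma+o(1)}$, where $\gamma=(2-e\log 2)/4\approx 0.029$. The top-heavy theorem limits it to $r/2$. We show that this limit is asymptotically attained.

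\begin{theorem}\label{Width}
We have $\sigma(r)=r/2-O(\sqrt r)$. More precisely, for all integers $a\ge2$ and $r\ge 2a^2+13a-15$,
\[
a^2\le\sigma(r)\le\lfloor r/2\rfloor .
\]
The lower bound holds already for lattices realizable over finite fields.
\end{theorem}

\begin{example}
Suppose that the automorphism group of $\LL$ is transitive on $\LL^i$. Choose a uniform flat of another rank $j$, and then a uniform flat of rank $i$ comparable with it. The law of the second flat is invariant under the group, so it is uniform. Thus transitivity on one of $\LL^{p-1}$, $\LL^p$, $\LL^{p+1}$ implies Mason's inequality at $p$. Theorem \ref{Matching} also applies, at every $p$, to perfect matroid designs, whose unimodality goes back to \cite{YME}.

The product theorem of Harper \cite{Harper} and Hsieh and Kleitman \cite{Hsieh-Kleitman} says that normalized matching between all consecutive ranks passes to a product of graded posets, provided that the factors have log-concave rank numbers. For geometric lattices, this proviso is automatic.
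\end{example}

\begin{example}
Consider the graph made of two vertices joined by four paths, of lengths $1,t,t,t$. It is shown in \cite[Lemma 2.1]{DLLW} that its matroid has
\[
W_{r-3}=\Theta(t^6),\qquad W_{r-2}=\Theta(t^4),\qquad W_{r-1}=\Theta(t^3).
\]
On flats of rank $r-2$, the product of the averages of $\alpha$ and $\beta$ therefore has order $t$, while the product $\alpha\beta$ is less than $1$ everywhere. Log-concavity fails because the two averages are carried by different flats.
\end{example}

The closest precedent we know for the first part of Theorem \ref{Main} is Pl\"unnecke's inequality for magnification ratios in additive combinatorics \cite{Plunnecke,Petridis}. The second part is an analogue of Han's inequality \cite{Han}. Totals such as $\alpha$ and $\beta$ are lexicographically optimal bases in the sense of Fujishige \cite{Fujishige}. The second part of Theorem \ref{Matching}, which we obtain as a by-product, is close to the disjoint chain theorem of Lehman and Ron \cite{Lehman-Ron} and to its extensions in \cite{Logan-Shahriari,BGJJ}. The construction for Theorem \ref{Width} combines the idea of \cite{Dilworth-Greene} with a partial form of Whittle's $q$-lift \cite{Whittle}, the operation used in \cite{DLLW} to reweight flats.

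Our results do not decide whether the numbers $W_p$ themselves always satisfy Mason's inequality at $p=3$; see Remark \ref{Last}.

\section{Balanced chains}

Our reference for matroids is \cite{Oxley}, and for entropy it is \cite{Cover-Thomas}. Logarithms are natural, $\HH(X)$ is the entropy of a random variable $X$, and
\[
\II(Y;Y'\mid X)=\HH(X,Y)+\HH(X,Y')-\HH(X,Y,Y')-\HH(X)
\]
is the conditional mutual information. We write $F\lessdot G$ when $G$ covers $F$ in $\LL$.

\begin{definition}
A random chain $X\lessdot Y\lessdot Z$ of flats of ranks $p-1$, $p$, $p+1$ is \emph{balanced} if it has the following two properties:
\begin{enumerate}[(1)]\itemsep 5pt
\item[(B1)] Given $Y$, the flats $X$ and $Z$ are independent.
\item[(B2)] Given $X$ and $Z$, the flat $Y$ is uniform among the flats strictly between them.
\end{enumerate}
\end{definition}

Theorems \ref{Main} and \ref{Matching} will follow from one inequality for such chains.

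\begin{theorem}\label{Entropy}
Every balanced chain $X\lessdot Y\lessdot Z$ with $Y$ of rank $p$ satisfies
\[
\HH(X)+\HH(Z)\le 2\,\HH(Y)+\log c_p .
\]
\end{theorem}

We prove this in Section \ref{SectionProof}, and devote the rest of the present section to its consequences. The first is a counting statement.

\begin{proposition}\label{Between}
Let $X\subseteq Z$ be a random pair of flats of ranks $p-1$ and $p+1$. Let $\mathscr{Y}\subseteq\LL^p$ contain every flat that covers some possible value of $X$ and is covered by some possible value of $Z$. Then
\[
\exp\big(\HH(X)+\HH(Z)\big)\le c_p\,|\mathscr{Y}|^2 .
\]
\end{proposition}

\begin{proof}
Consider the laws of random chains $X^*\lessdot Y^*\lessdot Z^*$ in which $X^*$ is distributed as $X$ and $Z^*$ is distributed as $Z$. They form a non-empty compact set, and we choose one of maximal entropy.

If (B2) failed, resampling $Y^*$ uniformly between $X^*$ and $Z^*$ would increase the entropy. If (B1) failed, resampling $Z^*$ from its conditional law given $Y^*$ alone would increase the entropy. Neither operation changes the law of $X^*$ or that of $Z^*$. The chain is therefore balanced. Since $Y^*$ takes its values in $\mathscr{Y}$, we have $\HH(Y^*)\le\log|\mathscr{Y}|$, and Theorem \ref{Entropy} applies.
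\end{proof}

Next we relate the local ratios on two consecutive ranks. An \emph{upward division} is a nonnegative function $\varphi(F,G)$ on the pairs $F\lessdot G$ in $\LL^p\times\LL^{p+1}$ such that $\sum_G\varphi(F,G)=1$ for every $F$. A \emph{downward division} is a nonnegative function $\psi(F,G)$ on the same pairs such that $\sum_F\psi(F,G)=1$ for every $G$. A division is \emph{even} if it minimizes the sum of the squares of the totals received. For even divisions,
\[
\alpha(G)=\sum_F\varphi(F,G)\quad\text{and}\quad\beta(F)=\sum_G\psi(F,G).
\]
The sum of squares is a differentiable convex function on a product of simplices. Its minima are thus characterized by the first order condition:
\begin{quote}
\emph{A division is even if and only if each flat sends mass only to those of its possible recipients whose totals are smallest.}
\end{quote}

\begin{proposition}\label{Reciprocal}
Let $0\le p<r$, and let $\varphi$ be an even upward division. Then $\alpha$ is positive on $\LL^{p+1}$, and
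\[
\psi(F,G)=\varphi(F,G)/\alpha(G)
\]
is an even downward division. For every pair $F\lessdot G$ in $\LL^p\times\LL^{p+1}$,
\[
\beta(F)\,\alpha(G)\ge1,\quad\text{with equality if $\varphi(F,G)>0$.}
\]
\end{proposition}

\begin{proof}
Let $\mu(F)$ be the minimum of $\alpha$ over the flats covering $F$. All the mass of $F$ goes to flats $G$ with $\alpha(G)=\mu(F)$, so $\mu(F)$ is positive. Every flat of rank $p+1$ covers some $F$, and hence $\alpha$ is positive.

It follows that $\psi$ is a downward division, and that the total it gives to $F$ is $1/\mu(F)$. For $F\lessdot G$, this total is at least $1/\alpha(G)$, with equality when $\psi(F,G)>0$. This is the first order condition for $\psi$. Therefore $\psi$ is even and $\beta(F)=1/\mu(F)$.
\end{proof}

From now on we fix such a pair $\varphi,\psi$ between every two consecutive ranks.

\begin{proof}[Proof of Theorem \ref{Main}]
For the first part, fix a flat of rank $p$, and let $a$ and $b$ be its two local ratios. They are positive, and the set
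\[
\mathscr{Y}=\Big\{F\in\LL^p \ \Big|\ \alpha(F)\ge a\ \text{ and }\ \beta(F)\ge b\Big\}
\]
is non-empty. Choose $Y$ uniformly from $\mathscr{Y}$. Given $Y$, choose $X$ and $Z$ with
\[
\Pr(X=J\mid Y)=\frac{\varphi(J,Y)}{\alpha(Y)},\qquad
\Pr(Z=G\mid Y)=\frac{\psi(Y,G)}{\beta(Y)}.
\]
Each flat distributes a single unit of mass, so no value of $X$ has probability larger than $1/(a|\mathscr{Y}|)$, and no value of $Z$ has probability larger than $1/(b|\mathscr{Y}|)$. Thus
\[
\exp\big(\HH(X)+\HH(Z)\big)\ge ab\,|\mathscr{Y}|^2 .
\]
A possible value $J$ of $X$ sends mass to a member of $\mathscr{Y}$. By the first order condition, $\alpha\ge a$ on all the flats covering $J$. In the same way, $\beta\ge b$ on all the flats covered by a possible value of $Z$. So $\mathscr{Y}$ satisfies the hypothesis of Proposition \ref{Between}, and we conclude that $ab\le c_p$.

For the second part, let $J\lessdot F\lessdot G$ have ranks $p-1$, $p$, $p+1$. The number of maximal chains through these three flats is the number of maximal chains below $J$ times the number of maximal chains above $G$. This is a function of $J$ times a function of $G$, and it does not involve $F$. Hence $F_{p-1}\lessdot F_p\lessdot F_{p+1}$ is balanced, and Theorem \ref{Entropy} gives the assertion.
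\end{proof}

\begin{proof}[Proof of Theorem \ref{Matching}]
If ranks $p-1$ and $p+1$ have the normalized matching property, the first part is Proposition \ref{Between} with $\mathscr{Y}=\LL^p$. If ranks $p-1$ and $p$ have it, then some upward division has constant totals. Such a division is even, so $\alpha=W_{p-1}/W_p$ on all of $\LL^p$, and we average the first part of Theorem \ref{Main} over $\LL^p$. The case of ranks $p$ and $p+1$ is the same, with $\beta$ in place of $\alpha$.

For the second part, note that $\alpha\beta<1$ on all of $\LL$. Therefore $\LL$ is the disjoint union of
\[
\mathscr{D}=\{\beta\ge1\},\qquad
\mathscr{A}=\{\alpha\le1\ \text{and}\ \beta<1\},\qquad
\mathscr{U}=\{\alpha>1\}.
\]
Suppose that $\beta(F)<1$ and $F\lessdot G$. Proposition \ref{Reciprocal} gives $\alpha(G)>1$, and hence $\beta(G)<1$. By induction, every flat strictly above $F$ belongs to $\mathscr{U}$. In particular, $\mathscr{A}$ is an antichain.

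The function $\min(\varphi,\psi)$ is a fractional matching in the bipartite graph of covering pairs between $\LL^p$ and $\LL^{p+1}$. All the mass of $F\in\LL^p$ is sent to flats $G$ with $\alpha(G)=1/\beta(F)$, so the size of this fractional matching is
\[
\sum_{G\in\LL^{p+1}}\min\big(\alpha(G),1\big)=|\mathscr{D}\cap\LL^p|+|\mathscr{U}\cap\LL^{p+1}|.
\]
As the graph is bipartite, it has a matching of at least this size. Taken together for all $p$, these matchings partition $\LL$ into saturated chains, and the number of chains is at most
\[
|\LL|-|\mathscr{D}|-|\mathscr{U}|=|\mathscr{A}|.
\]
No chain contains two members of $\mathscr{A}$. Hence every chain of the partition contains exactly one, and $|\mathscr{A}|$ is the width of $\LL$.

At least $W_p-W_{p-1}$ of these saturated chains begin at rank $p$, which gives the lower bound for the width. Finally, suppose that $W_i>W_j<W_l$ for some $i<j<l$, and let $W_m$ be the largest Whitney number. The lower bound is at least $W_m+(W_l-W_j)$ if $m<j$, and at least $W_i+(W_m-W_j)$ if $m>j$. In either case the width exceeds $W_m$.
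\end{proof}

\begin{remark}
Along any maximal chain $F_0\lessdot\cdots\lessdot F_r$, set
\[
w_p=\beta(F_0)\,\beta(F_1)\cdots\beta(F_{p-1}).
\]
Theorem \ref{Main} and Proposition \ref{Reciprocal} give $\beta(F_p)\le c_p/\alpha(F_p)\le c_p\,\beta(F_{p-1})$, so the sequence $w_p$ satisfies Mason's inequality at every index. Now grow the chain at random from the bottom, with transition probabilities $\varphi$. The probability of an initial segment $F_0,\ldots,F_p$, multiplied by $w_p$, is $\prod_{i<p}\psi(F_i,F_{i+1})$. These products sum to $1$ for each fixed $F_p$, and so the expectation of $w_p$ is $W_p$. The local ratios thus express the Whitney sequence of every matroid as an average of sequences for which Mason's conjecture is true.
\end{remark}

\section{Covers, hyperplanes, and cocircuits}

This section contains the two facts about matroids needed for Theorem \ref{Entropy}. They account for the two factors of $c_p$.

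Call two flats $F,F'$ of rank $p$ \emph{adjacent} if $F\wedge F'$ has rank $p-1$. In this case $F\vee F'$ has rank $p+1$, and we denote by $m(F,F')$ the number of flats strictly between $F\wedge F'$ and $F\vee F'$. This number is at least $2$. Define
\[
\kappa(F,F')=\left\{\begin{array}{cl}
\dfrac{1}{m(F,F')-1}&\quad\text{if $F$ and $F'$ are adjacent,}\\[10pt]
0&\quad\text{if they are not.}
\end{array}\right.
\]
In particular, $\kappa(F,F)=0$. For a probability distribution $y$ on $\LL^p$, put
\[
\kappa(y)=\sum_{F,F'}\kappa(F,F')\,y(F)\,y(F'),
\]
the sum being over ordered pairs.

\begin{proposition}\label{Covers}
If $y$ is supported on the flats covering one flat $J$ of rank $p-1$, then
\[
\kappa(y)\le\frac{n-p}{n-p+1}.
\]
\end{proposition}

\begin{proof}
Every point outside $J$ lies in exactly one flat covering $J$, and $J$ has at least $p-1$ points. So $J$ has at most $n-p+1$ covers. By the Cauchy--Schwarz inequality,
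\[
\kappa(y)\le1-\sum_Fy(F)^2\le1-\frac{1}{n-p+1}.\qedhere
\]
\end{proof}

A flat of rank $p+1$ may cover arbitrarily many flats, so the companion statement needs a different argument. It is a variant of the theorem of Motzkin and Straus \cite{Motzkin-Straus}, with the rank in place of the clique number.

\begin{proposition}\label{Hyperplanes}
If $y$ is supported on the flats covered by one flat $G$ of rank $p+1$, then
\[
\kappa(y)\le\frac{p}{p+1}.
\]
\end{proposition}

\begin{proof}
We identify each flat $F\lessdot G$ with the cocircuit $G\setminus F$ of the restriction of the matroid to $G$. Cocircuits are non-empty, and none contains another.

If $\kappa(F,F')=1$, then $F$ and $F'$ are the only covers of $F\wedge F'$ inside $G$. Their union is then $G$, so their cocircuits are disjoint. Hence $\kappa(C,C')\le\frac12$ whenever the cocircuits $C$ and $C'$ meet. Since $\kappa$ vanishes on the diagonal and never exceeds $1$,
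\begin{equation}\label{Deficit}
1-\kappa(y)\ \ge\ \frac12\sum_{C\cap C'\ne\varnothing}y(C)\,y(C')+\frac12\sum_Cy(C)^2,
\end{equation}
where the first sum includes the pairs with $C=C'$.

We split the cocircuits into classes greedily. Let $\mathscr{R}_1$ be the set of all of them. If $\mathscr{R}_t$ is non-empty, choose $C_t\in\mathscr{R}_t$ so that the set
\[
\mathscr{S}_t=\Big\{C\in\mathscr{R}_t\ \Big|\ C\cap C_t\ne\varnothing\Big\}
\]
has the smallest possible mass $s_t=y(\mathscr{S}_t)$, and put $\mathscr{R}_{t+1}=\mathscr{R}_t\setminus\mathscr{S}_t$. This produces a partition $\mathscr{S}_1,\ldots,\mathscr{S}_h$, and $s_1+\cdots+s_h=1$. Let $\epsilon_t=1$ if $C_t$ is the only member of $\mathscr{S}_t$, and let $\epsilon_t=2$ otherwise.

By the minimality of $s_t$, each $C\in\mathscr{S}_t$ meets cocircuits of total mass at least $s_t$. So the first sum in \eqref{Deficit} is at least $\sum_ts_t^2$. The second sum is at least the sum of $s_t^2$ over the classes with one member. Using the Cauchy--Schwarz inequality, we get
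\[
1-\kappa(y)\ \ge\ \sum_{t=1}^h\frac{s_t^2}{\epsilon_t}\ \ge\ \frac{1}{\epsilon_1+\cdots+\epsilon_h}.
\]

It remains to check that $\epsilon_1+\cdots+\epsilon_h\le p+1$. When $\epsilon_t=2$, pick a second member $C_t'$ of $\mathscr{S}_t$. Form the list
\[
C_h',\ C_h,\ C_{h-1}',\ C_{h-1},\ \ldots,\ C_1',\ C_1,
\]
leaving out $C_t'$ when $\epsilon_t=1$. All the entries with index larger than $t$ are disjoint from $C_t$. Since $C_t'$ contains an element of $C_t$, and $C_t$ contains an element outside $C_t'$, each entry has an element that lies in no earlier entry. The complements in $G$ of the successive unions are intersections of flats, so they form a strictly decreasing chain of flats below $G$. The length of the list is therefore at most the rank of $G$.
\end{proof}

\section{Proof of Theorem \ref{Entropy}}\label{SectionProof}

Let $X\lessdot Y\lessdot Z$ be balanced, and let $m$ be the number of flats strictly between $X$ and $Z$. Then $m\ge2$, because a point of $Z$ outside $Y$ spans a second such flat with $X$. Given the chain, choose $Y'$ uniformly among the $m-1$ flats strictly between $X$ and $Z$ that differ from $Y$. Then
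\[
X=Y\wedge Y',\qquad Z=Y\vee Y',\qquad \kappa(Y,Y')=\frac{1}{m-1}.
\]
By (B2), the chain $(X,Y',Z)$ has the same law as $(X,Y,Z)$. Write $\theta$ for the expectation of $\log(m-1)$. The quantity to be estimated splits exactly into a term at the bottom of the chain and a term at the top.

\begin{proposition}\label{Identity}
We have
\[
2\,\HH(Y)-\HH(X)-\HH(Z)=\Big(\II(Y;Y'\mid X)+\theta\Big)+\Big(\II(Y;Y'\mid Z)+\theta\Big).
\]
\end{proposition}

\begin{proof}
The pair $(Y,Y')$ determines $X$ and $Z$. Therefore
\begin{align*}
\II(Y;Y'\mid X)&=2\,\HH(X,Y)-\HH(Y,Y')-\HH(X),\\
\II(Y;Y'\mid Z)&=2\,\HH(Y,Z)-\HH(Y,Y')-\HH(Z).
\end{align*}
For the same reason, and then by (B1),
\[
\HH(Y,Y')=\HH(X,Y,Z)+\theta=\HH(X,Y)+\HH(Y,Z)-\HH(Y)+\theta.
\]
Add the first two equalities and substitute the third.
\end{proof}

Each of the two terms is bounded below by means of the quadratic form $\kappa$. The same passage between entropy and quadratic forms appears in the entropic proof of Tur\'an's theorem by Chao and Yu \cite{Chao-Yu}.

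\begin{proof}[Proof of Theorem \ref{Entropy}]
Condition on a value $G$ of $Z$. Let $\pi$ be the conditional law of $(Y,Y')$, and let $y$ be the common conditional law of $Y$ and $Y'$. The mutual information of $Y$ and $Y'$ under $\pi$, plus the conditional expectation of $\log(m-1)$, is equal to
\[
-\sum_{\pi(F,F')>0}\pi(F,F')\,\log\frac{\kappa(F,F')\,y(F)\,y(F')}{\pi(F,F')}.
\]
By Jensen's inequality this is at least $-\log\kappa(y)$. We apply Proposition \ref{Hyperplanes} and average over $G$ to obtain
\[
\II(Y;Y'\mid Z)+\theta\ \ge\ \log\frac{p+1}{p}.
\]
Conditioning on a value of $X$ instead, and using Proposition \ref{Covers}, we obtain
\[
\II(Y;Y'\mid X)+\theta\ \ge\ \log\frac{n-p+1}{n-p}.
\]
The two right-hand sides add up to $-\log c_p$, and Proposition \ref{Identity} finishes the proof.
\end{proof}

\begin{remark}
Let $\LL$ be any finite graded lattice in which every interval of rank two has at least two middle elements. Call two elements adjacent when they are distinct middle elements of such an interval. The trivial bound $\kappa(y)\le1-1/W_p$ can then replace Propositions \ref{Covers} and \ref{Hyperplanes}, and the rest of the argument is unchanged. So Theorems \ref{Main} and \ref{Matching} hold for $\LL$, with $(1-1/W_p)^2$ in place of $c_p$. In particular, they hold in this form for face lattices of convex polytopes.
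\end{remark}

\section{Proof of Theorem \ref{Width}}

For the upper bound we use the top-heavy theorem \cite{BHMPW}, as stated in the introduction. It matches $\LL^p$ into $\LL^{p+1}$ for every $p<r/2$, so the flats of rank at most $\lceil r/2\rceil$ are covered by $W_{\lceil r/2\rceil}$ chains. The top element can be added to any one of them. It follows that
\[
\text{width}(\LL)\le W_{\lceil r/2\rceil}+\cdots+W_{r-1}\le\lfloor r/2\rfloor\,\max_pW_p.
\]

For the lower bound we construct a configuration in which almost all flats fall into $a^2$ families of equal size. The families will be mutually incomparable and will have distinct ranks. They are indexed by the largest stable sets of a graph, where a set of vertices is \emph{stable} if it contains no edge.

Let $\Gamma$ be the disjoint union of two paths, each with vertices numbered $1,\ldots,2a-2$, and let $N$ be its vertex set. Each path has exactly $a$ largest stable sets, namely
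\[
\{1,3,\ldots,2i-1\}\cup\{2i+2,2i+4,\ldots,2a-2\},\qquad 0\le i\le a-1.
\]
So $\Gamma$ has $a^2$ largest stable sets, all of size $2a-2$. Put $d_v=1$ for the odd vertices of the first path, $d_v=a$ for the odd vertices of the second, and $d_v=0$ for the even vertices. Then $\sum_{v\in A}d_v$ takes $a^2$ different values on the largest stable sets $A$.

Let $\mathscr{E}$ be the multiset consisting of the edges of $\Gamma$ together with $d_v$ copies of the singleton $\{v\}$ for each vertex $v$. It has
\[
k=(4a-6)+(a^2-1)
\]
members, and no vertex belongs to more than $a+2$ of them. For $A\subseteq N$, let $\mathscr{E}(A)$ consist of the members of $\mathscr{E}$ that are not contained in $A$, and set
\[
\omega(A)=\sum_{v\in A}(d_v+1)+\sum_{e\in\mathscr{E}(A)}|e|.
\]
If $A$ contains $g$ edges of $\Gamma$, then $\omega(A)=\omega(\varnothing)+|A|-2g$. Since $A$ has a stable subset of size at least $|A|-g$, the function $\omega$ attains its maximum $\omega^*$ exactly at the largest stable sets.

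Define integers $s$, $D$, $h$ by
\[
r=1+|N|+2k+s,\qquad D=2k+s,\qquad h=k+s.
\]
The assumption $r\ge2a^2+13a-15$ says that $s\ge a+2$. Let $\ell$ be a prime number, which will tend to infinity while the above data stay fixed, and let $K$ be the field with $\ell^s$ elements. We name the vectors of a basis of $K^r$ as
\[
\tau,\qquad o_v\ \ (v\in N),\qquad t_e\ \ (e\in\mathscr{E}),\qquad u_1,\ldots,u_h.
\]
Let $T$ be the $\mathbb{F}_\ell$-span of the $t_e$, and let $U$ be the $\mathbb{F}_\ell$-span of the $t_e$ and the $u_i$. Their dimensions over $\mathbb{F}_\ell$ are $k$ and $D$.

For each vertex $v$, choose elements $\lambda_{e,v}\in K$, one for each $e\in\mathscr{E}$ containing $v$, that are linearly independent over $\mathbb{F}_\ell$. This is possible because $s\ge a+2$. Set
\[
b_e=t_e+\sum_{v\in e}\lambda_{e,v}\,o_v.
\]
Choose also subsets $K_v\subseteq K$ of size $\ell^{d_v+1}$ and $K_e\subseteq K$ of size $\ell^{|e|}$. Our configuration consists of three kinds of vectors:
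\begin{enumerate}[(1)]\itemsep 5pt
\item $u+x\tau$, for nonzero $u\in U$ and $x\in K$;
\item $o_v+x\tau$, for $v\in N$ and $x\in K_v$;
\item $b_e+x\tau$, for $e\in\mathscr{E}$ and $x\in K_e$.
\end{enumerate}
These vectors span $K^r$. The $K$-subspaces spanned by subsets of them are the flats of a geometric lattice $\LL$ of rank $r$. For a flat $F$, write $\overline{F}$ for its image under the projection that kills $\tau$ and fixes the other basis vectors. Put
\[
Q=\ell^{\,h^2+\omega^*}.
\]

\begin{proposition}\label{Total}
As $\ell$ tends to infinity, the number of flats is at most $(a^2+o(1))\,Q$.
\end{proposition}

\begin{proof}
To a flat $F$ we attach the $\mathbb{F}_\ell$-subspace $P=\overline{F}\cap U$ and the sets
\begin{align*}
A&=\big\{v\in N\mid \text{$o_v+x\tau\in F$ for some $x\in K_v$}\big\},\\
C&=\big\{e\in\mathscr{E}(A)\mid \text{$b_e+x\tau\in F$ for some $x\in K_e$}\big\}.
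\end{align*}
We claim that $\overline{F}$ is spanned over $K$ by $P$, the $o_v$ with $v\in A$, and the $b_e$ with $e\in C$. Indeed, $\overline{F}$ is spanned by the images of the vectors of the configuration that lie in $F$. The only images not on our list are vectors $b_e$ with $e\subseteq A$. For these, $t_e=b_e-\sum_{v\in e}\lambda_{e,v}o_v$ belongs to $\overline{F}\cap U=P$, which proves the claim.

The number of $j$-dimensional subspaces of $U$ is $(1+o(1))\,\ell^{j(D-j)}$. A flat containing $\tau$ is determined by $(P,A,C)$. There are $O(\ell^{D^2/4})$ such flats, and this is $o(Q)$ because $D<2h$.

A flat not containing $\tau$ is the graph of a $K$-linear function on $\overline{F}$. The function is determined by its values on a basis of $P$, on the $o_v$ with $v\in A$, and on the $b_e$ with $e\in C$. These values lie in $K$, in $K_v$, and in $K_e$, respectively. So the number of such flats with given $A$, $C$, and $j=\dim P$ is at most $1+o(1)$ times $\ell$ raised to the power
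\[
j(D-j)+sj+\sum_{v\in A}(d_v+1)+\sum_{e\in C}|e|.
\]
Since $D+s=2h$, the first two terms add up to $h^2-(j-h)^2$. The exponent is therefore $h^2+\omega^*$ when $j=h$, the set $A$ is a largest stable set, and $C=\mathscr{E}(A)$. It is strictly smaller for all the other triples $(j,A,C)$, whose number does not depend on $\ell$.
\end{proof}

\begin{proposition}\label{Families}
For each largest stable set $A$ there is a family $\mathscr{F}_A$ of $Q$ flats, all of rank
\[
h+k+2a-2-\sum_{v\in A}d_v,
\]
such that the union of the families $\mathscr{F}_A$ is an antichain.
\end{proposition}

\begin{proof}
Let $P$ be one of the $\ell^{hk}$ complements of $T$ in $U$, and fix a basis $z_1,\ldots,z_h$ of $P$. The vectors $z_i$, $t_e$, $o_v$, and $\tau$ form a basis of $K^r$. For any choice of $x_i\in K$, $x_v\in K_v$, and $x_e\in K_e$, let $F$ be the flat spanned by
\[
z_i+x_i\tau\ \ (1\le i\le h),\qquad
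o_v+x_v\tau\ \ (v\in A),\qquad
b_e+x_e\tau\ \ (e\in\mathscr{E}(A)).
\]
We take $\mathscr{F}_A$ to be the set of flats obtained in this way. The images of the listed vectors in $\overline{F}$ are linearly independent. Hence $\tau\notin F$, and the rank of $F$ is $h+|A|+|\mathscr{E}(A)|$, which is the stated number. The number of choices is
\[
\ell^{hk}\cdot\ell^{sh}\cdot\ell^{\omega(A)}=Q.
\]

To see that different choices give different flats, we show that $\overline{F}\cap U=P$. As $U=P\oplus T$, it suffices to show that $\overline{F}\cap T=0$. Suppose that $t=\sum_e\gamma_et_e$ lies in $\overline{F}$, with $\gamma_e\in\mathbb{F}_\ell$, and express it in terms of the $z_i$, the $o_v$ with $v\in A$, and the $b_e$ with $e\in\mathscr{E}(A)$. Comparing the coordinates at $t_e$, we find that $\gamma_e=0$ outside $\mathscr{E}(A)$, and that $\gamma_e$ is the coefficient of $b_e$ for $e\in\mathscr{E}(A)$. Comparing the coordinates at $o_v$, we then find
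\[
\sum_{e\ni v}\gamma_e\,\lambda_{e,v}=0\quad\text{for every $v\notin A$.}
\]
By the independence of the $\lambda_{e,v}$ over $\mathbb{F}_\ell$, we have $\gamma_e=0$ whenever $e$ has a vertex outside $A$. So $t=0$. Thus $F$ determines $P$, and since $\tau\notin F$ it determines the scalars $x_i$, $x_v$, $x_e$ as well.

The same comparison of coordinates at $t_e$ shows that $o_v\in\overline{F}$ if and only if $v\in A$. So if a flat in $\mathscr{F}_A$ is contained in a flat in $\mathscr{F}_{A'}$, then $A\subseteq A'$. The two stable sets have the same size, and hence are equal. The two flats then have the same rank, and are equal too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Width}]
The upper bound was proved at the beginning of the section. By Proposition \ref{Families}, the lattice $\LL$ has an antichain of size $a^2Q$, with $Q$ members in each of $a^2$ different ranks. By Proposition \ref{Total}, only $o(Q)$ flats lie outside this antichain. Hence $\max_pW_p=(1+o(1))\,Q$, and letting $\ell$ tend to infinity gives $\sigma(r)\ge a^2$.

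For a given large $r$, take the largest admissible $a$. Then $2a^2\le r<2a^2+17a$, so that $a^2=r/2-O(\sqrt r)$.
\end{proof}

\begin{remark}\label{Last}
Theorem \ref{Main} bounds the failure of Mason's inequality by the variation of one local ratio. Suppose that $\alpha$ takes its values on $\LL^p$ in an interval $[\mu,\rho\mu]$. Averaging the inequality $\alpha+\rho\mu^2/\alpha\le(1+\rho)\mu$ shows that the product of the averages of $\alpha$ and $1/\alpha$ is at most $(1+\rho)^2/4\rho$. Therefore
\[
W_{p-1}\,W_{p+1}\le\frac{(1+\rho)^2}{4\rho}\,c_p\,W_p^2 .
\]
For $p=2$, the theorem of \cite{DLM} says that the extra factor can be dropped. We do not know what happens at the next index.
\begin{quote}
\emph{Question: Does every geometric lattice satisfy $W_2W_4\le W_3^2$?}
\end{quote}
Since $c_3<\frac34$, a counterexample must contain two planes whose local ratios $\alpha$ differ by a factor greater than $3$.
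\end{remark}

\end{document}
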